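\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bN{\mathbb N}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\<{\langle}
\def\>{\rangle}
\def\lra{\longrightarrow}
\def\ua{\uparrow}
\def\da{\downarrow}

\begin{document}

\title{A converse limit theorem for Bernoulli convolutions\\ and a characterization of $\Phi$-variation in the Takagi class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

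\begin{abstract}
We determine when a function in the Takagi class has a finite and nonzero Wiener--Young $\Phi$-variation along the dyadic partitions. We give an explicit condition on the coefficients that is both necessary and sufficient. It applies to every $\Phi$ that is regularly varying at zero with index $p\in[1,\infty)$, and to every nondecreasing $\Phi$ that is rapidly varying at zero, which is the endpoint $p=\infty$. In particular, the sufficient conditions of Han, Schied, and Zhang and of Das, Kim, and Lim are necessary. We also identify the functions that have such a variation for some $\Phi$ of a given index, and the convex $\Phi$ that occur for some function in the class. Necessity rests on a converse limit theorem: the growth rate of a single absolute moment of weighted Bernoulli sums forces their convergence to an infinite Bernoulli convolution or to the normal law.
\end{abstract}

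\section{Introduction}

Pathwise stochastic calculus replaces probabilistic assumptions on an integrator by an analytic one, namely the existence of a variation along a given sequence of partitions. This is the quadratic variation in the work of F\"ollmer \cite{Foellmer} and the $p^{\text{th}}$ variation in that of Cont and Perkowski \cite{ContPerkowski}. Many trajectories are not matched by any power function, and one then turns to the Wiener--Young $\Phi$-variation; see \cite{MarcusRosen} for the case of Gaussian processes. For a continuous $f:[0,1]\to\bR$ and $t\in[0,1]$, it is defined along the dyadic partitions by
\begin{equation}\label{def var}
\<f\>^\Phi_t:=\lim_{n\ua\infty}V_{n,t},\qquad\text{where}\qquad V_{n,t}:=\sum_{k=0}^{\lfloor t2^n\rfloor\wedge(2^n-1)}\Phi\big(|f((k+1)2^{-n})-f(k2^{-n})|\big).
\end{equation}
Estimating the size of these sums is often routine. Deciding whether they converge is more delicate.

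A standard source of examples is the Takagi class of Hata and Yamaguti \cite{HataYamaguti}, together with its signed extension due to Allaart \cite{Allaart}. We treat both at once and consider
\begin{equation}\label{takagi}
f(t)=\sum_{m=0}^\infty\alpha_m\sigma_m(t)\varphi(2^mt),\qquad t\in[0,1].
\end{equation}
Here $\varphi(t)$ is the distance from $t$ to $\bZ$, the coefficients satisfy $\sum_m|\alpha_m|<\infty$, and $\sigma_m$ is a $\{-1,+1\}$-valued function that is constant on each interval $[k2^{-m},(k+1)2^{-m})$. The Takagi class itself corresponds to $\sigma_m\equiv1$. We write
\begin{equation}\label{sn}
s_n^2:=\sum_{m=0}^{n-1}4^m\alpha_m^2.
\end{equation}

For geometric coefficients, the $p^{\text{th}}$ variation of $f$ was found by Mishura and Schied \cite{MishuraSchied2}; see also \cite{SchiedZhang}. The critical case $|\alpha_m|=2^{-m}$ was treated in \cite{HSZ1} and extended to other lacunary series by Barczy and Kern \cite{BarczyKern}. The work closest to ours is by Han, Schied, and Zhang \cite{HSZ2}. They assume that $s_n\to\infty$ and
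\begin{equation}\label{HSZ cond}
s_n^2\sim2^{2qn}g(n)
\end{equation}
for some $q\in[0,1)$ and some $g$ that is regularly varying at infinity. Their Theorem~3.3 then shows that $f$ has a nontrivial linear variation with respect to
\begin{equation}\label{Phiq}
\Phi_q(x):=x^pg(-p\log_2x)^{-p/2},\qquad p=\frac1{1-q}.
\end{equation}
More recently, Das, Kim, and Lim \cite[Theorem 3.1]{DasKimLim} proved for $p>1$ that $f$ has a linear $p^{\text{th}}$ variation if $2^n|\alpha_n|^p$ converges. All these conditions are sufficient ones. Coarser questions are better understood: Das and Kim \cite{DasKim} characterize the boundedness of the $p^{\text{th}}$ variation sums by Faber--Schauder coefficients, and the critical exponent is studied in \cite{HanSchied,DasEsser}. For $\Phi(x)=x^2$, convergence can be read off from the coefficients by orthogonality \cite{Gantert,MishuraSchied}. We are not aware of an earlier converse for any other exponent $p>1$, or for the functions \eqref{Phiq} with $p\ne2$.

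In this paper, we give necessary and sufficient conditions. Let $s_n\to\infty$, and let $\Phi$ be \emph{any} function that is regularly varying at zero with index $p\in[1,\infty)$. We show that
\begin{equation}\label{intro main}
\<f\>^\Phi_t=ct\ \text{ for all $t$}\qquad\Longleftrightarrow\qquad\kappa_p\,2^n\Phi(2^{-n}s_n)\lra c,
\end{equation}
where $\kappa_p$ is an explicit constant. Nothing else is assumed about the coefficients, and convergence in \eqref{def var} at a single $t>0$ already implies both statements. We also settle the endpoint $p=\infty$, which corresponds to $q=1$ and includes functions that are not H\"older continuous of any order. There the asymptotic behavior of $s_n$ no longer determines the variation, and the criterion involves the largest increment of $f$. For convex $\Phi$ with $\Phi(x)=o(x)$, and without any assumption of regular variation, we prove that $\Phi$ gives a nontrivial variation for some $f$ in the Takagi class if and only if $\sum_n\Phi^{-1}(2^{-n})<\infty$.

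Our starting point is the representation of $V_{n,1}$ by a weighted Bernoulli sum $Z_n$ of variance $s_n^2$, which comes from \cite{MishuraSchied2,SchiedZhang,HSZ2}. The main difficulty is the implication from left to right in \eqref{intro main}. The existence of the variation gives information on just one moment, $\bE[|Z_n|^p]$. For $p\neq2$, this is a nonlinear function of all the coefficients, and Khintchine's inequality relates it to $s_n^p$ only up to a bounded factor, which could a priori oscillate. We exclude such oscillations by a rearrangement argument when $p>1$ and by a small-ball estimate when $p=1$.

Section~\ref{limit section} contains the resulting converse limit theorem. In Section~\ref{variation section}, we state our main result, Theorem~\ref{main}, along with its consequences and several examples. The proofs for that section are collected in Section~\ref{proofs section}.

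\section{A converse limit theorem for Bernoulli-type convolutions}\label{limit section}

Let $Y_1,Y_2,\dots$ be independent and uniformly distributed on $\{-1,+1\}$. Given nonnegative numbers $\{\beta_m\}_{m\in\bN_0}$, we put
$$Z_n:=\sum_{m=1}^n\beta_{n-m}Y_m,\qquad S_n:=\sum_{m=0}^{n-1}\beta_mY_{m+1},\qquad s_n^2:=\sum_{m=0}^{n-1}\beta_m^2.$$
The variables $Z_n$ and $S_n$ have the same law. By Khintchine's inequality, for each $p\in[1,\infty)$ there are constants $0<A_p\le B_p<\infty$ such that
\begin{equation}\label{khintchine}
A_ps_n\le\|Z_n\|_p\le B_ps_n.
\end{equation}
Let $Z^{(0)}$ be standard normal, and for $q>0$ let
$$Z^{(q)}:=\sqrt{2^{2q}-1}\sum_{m=1}^\infty2^{-qm}Y_m.$$
Its law is the infinite Bernoulli convolution with parameter $2^{-q}$, scaled to have variance one.

\begin{theorem}\label{limit thm}
Suppose that $s_n\to\infty$, and let $p\in[1,\infty)$ and $q\ge0$. The following are equivalent:
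\begin{enumerate}[{\rm(i)}]
\item $\|Z_{n+1}\|_p/\|Z_n\|_p\to2^q$.
\item $s_{n+1}/s_n\to2^q$.
\end{enumerate}
If $q>0$, they are also equivalent to
\begin{enumerate}[{\rm(i)}]\setcounter{enumi}{2}
\item $\beta_n>0$ for all large $n$, and $\beta_{n+1}/\beta_n\to2^q$.
\end{enumerate}
Under these conditions, $Z_n/s_n$ converges to $Z^{(q)}$, in $L^\infty$ if $q>0$ and in law if $q=0$. In both cases, $\|Z_n\|_p/s_n\to\|Z^{(q)}\|_p$.
\end{theorem}

The convergence of $Z_n/s_n$ under (ii) is essentially contained in Theorem~2.1 and Lemma~2.2 of \cite{HSZ2}. The new assertion is that (i) suffices.

For $q>0$, this depends only on the symmetries of the $L^p$-norm. Let $e_0,e_1,\dots$ be the unit vectors in $\ell^1=\ell^1(\bN_0)$. We call a norm $N$ on $\ell^1$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates and satisfies $N(e_0)=1$ and $N\le\|\cdot\|_{\ell^1}$. By convexity and sign invariance, such a norm is nondecreasing in the modulus of each coordinate. The next proposition is a nonlinear Mercerian theorem. Its proof uses the elementary transfers from the theory of majorization \cite[Chapter II]{HLP}.

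\begin{proposition}\label{mercer}
Let $N$ be a symmetric norm, $\lambda\in(0,1)$, and $u:=(1,\lambda,\lambda^2,\dots)$. Let $\{x_n\}_{n\in\bZ}$ be bounded and nonnegative, with $x_n=0$ for $n<0$. If
$$N(x_n,\lambda x_{n-1},\lambda^2x_{n-2},\dots)\lra1,$$
then $x_n\to1/N(u)$.
\end{proposition}

\begin{proof}
For $a\in\ell^1$ and $h\ge0$, we have
\begin{equation}\label{transfer}
N(a+he_j)\le N(a+he_i)\qquad\text{whenever $i\ne j$ and $a_i\ge a_j$.}
\end{equation}
Indeed, the pair $(a_i,a_j+h)$ is a convex combination of $(a_i+h,a_j)$ and $(a_j,a_i+h)$.

Let $\xi:=\liminf_{n\ua\infty}x_n$, and let $\theta(r_0,r_1,\dots):=(0,r_0,r_1,\dots)$. Suppose that $r\ge0$ is supported in $\{0,\dots,K\}$. Starting from $\xi u+r$, we move the mass $r_k$ from coordinate $k$ to coordinate $k+1$, successively for $k=K,K-1,\dots,0$. Apart from the mass being moved, these two coordinates equal $\xi\lambda^k$ and $\xi\lambda^{k+1}$. Hence \eqref{transfer} applies at each step, and
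\begin{equation}\label{shift}
N(\xi u+\theta r)\le N(\xi u+r).
\end{equation}

Now put $h_n:=(x_n-\xi)^+$ and $r^{(n)}:=(h_n,\lambda h_{n-1},\lambda^2h_{n-2},\dots)$. The $\ell^1$-distance between $\xi u+r^{(n)}$ and $(x_n,\lambda x_{n-1},\dots)$ is $\sum_k\lambda^k(\xi-x_{n-k})^+$, which tends to zero by dominated convergence. Therefore $N(\xi u+r^{(n)})\to1$. From the identity
$$\xi u+r^{(n)}=h_ne_0+(1-\lambda)\xi u+\lambda\big(\xi u+\theta r^{(n-1)}\big)$$
and \eqref{shift}, we obtain
$$N(\xi u+r^{(n)})\le h_n+(1-\lambda)\xi N(u)+\lambda N(\xi u+r^{(n-1)}).$$
Passing to the limit along a subsequence on which $h_n\to0$ gives $\xi N(u)\ge1$.

On the other hand, monotonicity, \eqref{transfer}, and convexity yield
$$N(\xi u+r^{(n)})\ge N(\xi u+h_ne_0)\ge\sum_{k=0}^\infty(1-\lambda)\lambda^kN(\xi u+h_ne_k)\ge\big(\xi+(1-\lambda)h_n\big)N(u).$$
The left-hand side tends to $1$ and $\xi N(u)\ge1$. It follows that $\xi N(u)=1$ and $h_n\to0$, which is the assertion.
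\end{proof}

The case $q=0$, $p=1$ needs a different idea, because a large summand need not increase the $L^1$-norm at all. For instance, $\bE[|Y_1+Y_2|]=\bE[|Y_1|]$. The following lemma shows that slow growth of the norm forces $S_n$ to put mass near zero, which rules out this effect.

\begin{lemma}\label{small ball}
Let $\nu_n:=\bE[|S_n|]$, and suppose that $s_n\to\infty$ and $\nu_{n+1}/\nu_n\to1$. Then
$$\liminf_{n\ua\infty}\bP[\,|S_n|\le2\eta s_n\,]>0\qquad\text{for every $\eta\in(0,1)$.}$$
\end{lemma}

\begin{proof}
The sequence $\nu_n$ is nondecreasing and unbounded, and $\max_{m<n}\beta_m\le\nu_n\le s_n$. Our assumption therefore implies that $d_n:=\max_{m<n}(\nu_{m+1}-\nu_m)=o(s_n)$. Fix an integer $K\ge12\eta^{-6}$, and let $n$ be so large that $s_n>0$ and $Kd_n\le\eta s_n$.

Let $J$ be the set of those $m<n$ for which $(s_m^2,s_{m+1}^2]$ contains one of the points $is_n^2/K$, $i=1,\dots,K$. Then $|J|\le K$, and $\{0,\dots,n-1\}\setminus J$ consists of at most $K+1$ maximal runs of consecutive integers. Let $X_i$ be the sum of $\beta_mY_{m+1}$ over the $i^{\text{th}}$ run. The $X_i$ are independent and symmetric, and their variances satisfy $\tau_i^2\le s_n^2/K$ and $\sum_i\tau_i^2\le s_n^2$. If the $i^{\text{th}}$ run is $\{a,\dots,b-1\}$, then $\nu_b-\nu_a\le\bE[|X_i|]$. Thus $T:=\sum_i|X_i|$ satisfies
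$$\bE[T]\ge\nu_n-Kd_n\ge\nu_n-\eta s_n\qquad\text{and}\qquad\operatorname{Var}(T)\le s_n^2.$$
By Cantelli's inequality, $\bP[T\ge\nu_n-2\eta s_n]\ge\eta^2/(1+\eta^2)\ge\eta^2/2$. Since $\bE[X_i^4]\le3\tau_i^4$, we also have $\bP[\max_i|X_i|>\eta s_n]\le3/(K\eta^4)\le\eta^2/4$. Hence the event
$$A:=\big\{T\ge\nu_n-2\eta s_n\text{ and }|X_i|\le\eta s_n\text{ for all }i\big\}$$
has probability at least $\eta^2/4$.

Choose signs for the $\beta_m$, $m\in J$, one after the other, each opposite to the sign of the sum so far. The resulting sum has modulus at most $\max_{m<n}\beta_m$. After reversing all signs if necessary, it equals some $y\in[0,\nu_n]$. On $A$, we have $y-T\le2\eta s_n$ and $y+T\ge0$. Changing the signs in $y-\sum_i|X_i|$ one at a time leads from $y-T$ to $y+T$ in steps of size at most $2\eta s_n$. So one of the values visited lies in $[-2\eta s_n,2\eta s_n]$.

Conditionally on the $|X_i|$, the signs of the nonzero $X_i$ and the variables $Y_{m+1}$, $m\in J$, are independent and uniform. There are at most $2K+1$ of them, and so $\bP[|S_n|\le2\eta s_n]\ge2^{-2K-1}\eta^2/4$.
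\end{proof}

\begin{proof}[Proof of Theorem \ref{limit thm}]
First let $q>0$ and $\lambda:=2^{-q}$. Take any symmetric norm $N$, put $\beta_m:=0$ for $m<0$, and define $\nu_n:=N(\beta_{n-1},\beta_{n-2},\dots)$ for $n\in\bZ$. We claim that $\nu_{n+1}/\nu_n\to2^q$ if and only if (iii) holds. The choices $N(a)=\|\sum_ka_kY_{k+1}\|_p$ and $N(a)=\|a\|_{\ell^2}$ then give the equivalence of (i), (ii), and (iii). Fix $\mu\in(\lambda,1)$.

Suppose that $\nu_{n+1}/\nu_n\to2^q$, and let $x_n:=\beta_n/\nu_{n+1}\in[0,1]$, with $0/0:=0$. For large $n$, the vector with entries
$$\frac{\beta_{n-k}}{\nu_{n+1}}=x_{n-k}\frac{\nu_{n+1-k}}{\nu_{n+1}},\qquad k\ge0,$$
has norm one. The ratio $\nu_{n+1-k}/\nu_{n+1}$ tends to $\lambda^k$ and is bounded by $C\mu^k$, with $C$ independent of $n$ and $k$. Hence the $\ell^1$-distance of this vector from $(\lambda^kx_{n-k})_{k\ge0}$ tends to zero. Proposition~\ref{mercer} gives $\beta_n/\nu_{n+1}\to1/N(u)$, and (iii) follows.

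Conversely, under (iii) we have $\beta_{n-k}/\beta_n\to\lambda^k$ and $\beta_{n-k}/\beta_n\le C\mu^k$ for large $n$. So $(\beta_{n-k}/\beta_n)_{k\ge0}\to u$ in $\ell^1$. This yields $\nu_{n+1}/\beta_n\to N(u)$ and proves the claim. It also yields
$$\frac{Z_{n+1}}{s_{n+1}}\lra\sqrt{1-\lambda^2}\sum_{k=0}^\infty\lambda^kY_{k+1}=Z^{(q)}\qquad\text{in $L^\infty$.}$$

Now let $q=0$. Condition (ii) means that $\beta_n/s_n\to0$. As $s_n\to\infty$, it implies $\max_{m<n}\beta_m/s_n\to0$, and Lindeberg's theorem gives $Z_n/s_n\to Z^{(0)}$ in law. By \eqref{khintchine}, all absolute moments converge as well, and (i) follows.

Finally, assume (i) with $q=0$, and let $\nu_n:=\|S_n\|_p$. The unit vectors $(S_n\pm\beta_nY_{n+1})/\nu_{n+1}$ in $L^p$ have a midpoint of norm $\nu_n/\nu_{n+1}\to1$. If $p>1$, uniform convexity shows that their distance $2\beta_n/\nu_{n+1}$ tends to zero, which gives (ii) by \eqref{khintchine}. If $p=1$, we use the identity $|x+b|+|x-b|=2\max\{|x|,|b|\}$ to get
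$$\nu_{n+1}-\nu_n=\bE\big[(\beta_n-|S_n|)^+\big]\ge(\beta_n-2\eta s_n)^+\,\bP[\,|S_n|\le2\eta s_n\,].$$
The left-hand side is $o(s_n)$. By Lemma~\ref{small ball}, $\limsup_n\beta_n/s_n\le2\eta$ for every $\eta\in(0,1)$, and (ii) follows.
\end{proof}

\section{$\Phi$-variation of functions in the Takagi class}\label{variation section}

A \emph{gauge} is a measurable function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes at zero and nowhere else. Only its values near zero affect \eqref{def var}. We say that $\Phi$ has \emph{index} $p\in[1,\infty]$ if
$$\lim_{x\da0}\frac{\Phi(\lambda x)}{\Phi(x)}=\lambda^p\qquad\text{for all $\lambda\in(0,1)$.}$$
For $p=\infty$, we read $\lambda^\infty$ as $0$ and require in addition that $\Phi$ be nondecreasing. Thus a finite index means regular variation at zero, and index $\infty$ means rapid variation. Indices below $1$ can be ignored: they imply $\Phi(x)/x\to\infty$, so that $V_{n,1}\to\infty$ for every nonconstant $f$.

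Let $f$ be as in \eqref{takagi}, with arbitrary signs $\sigma_m$, and let $s_n$ be as in \eqref{sn}. The function $f$ is of bounded variation if and only if $s_n$ is bounded, and its total variation in that case is computed in \cite[Theorem 3.3(a)]{HSZ2}. We therefore concentrate on the case $s_n\to\infty$. Besides $s_n$, we need
$$M_n:=\sum_{m=0}^{n-1}2^{m-n}|\alpha_m|,$$
which is the largest modulus of an increment of $f$ along the $n^{\text{th}}$ dyadic partition. For $p<\infty$, we write
$$q:=1-\frac1p\qquad\text{and}\qquad\kappa_p:=\bE\big[|Z^{(q)}|^p\big].$$
In particular, $\kappa_1=\sqrt{2/\pi}$ and $\kappa_2=1$. Here is our main result.

\begin{theorem}\label{main}
Let $f$ be as in \eqref{takagi} with $s_n\to\infty$, let $\Phi$ be a gauge of index $p\in[1,\infty]$, and let $c\in(0,\infty)$. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $V_{n,t}\to ct$ for some $t\in(0,1]$.
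\item $\<f\>^\Phi_t=ct$ for all $t\in[0,1]$.
\item The coefficients of $f$ satisfy
\begin{align}
\kappa_p\,2^n\Phi(2^{-n}s_n)&\lra c\qquad\text{if $p<\infty$,}\label{crit finite}\\
\frac{2^n}{M_n}\int_0^{M_n}\Phi(x)\,dx&\lra c\qquad\text{if $p=\infty$.}\label{crit infinite}
\end{align}
\end{enumerate}
If $1<p<\infty$, they are also equivalent to
\begin{enumerate}[{\rm(i)}]\setcounter{enumi}{3}
\item $2^n\Phi(|\alpha_n|)\,\bE\big[|\sum_{m=1}^\infty2^{-qm}Y_m|^p\big]\to c$.
\end{enumerate}
For $p<\infty$, conditions {\rm(i)--(iii)} are equivalent for $c=0$ and $c=\infty$ as well, with $\infty\cdot0:=0$.
\end{theorem}

As a first consequence, we obtain converses to \cite[Theorem 3.3(b),(c)]{HSZ2} and \cite[Theorem 3.1]{DasKimLim}.

\begin{corollary}\label{converse cor}
Let $f$ be as in \eqref{takagi} with $s_n\to\infty$.
\begin{enumerate}[{\rm(a)}]
\item Let $\Phi_q$ be given near zero by \eqref{Phiq}, and let $c\in(0,\infty)$. Then $\<f\>_1^{\Phi_q}=c$ if and only if
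$$\frac{s_n^2}{2^{2qn}g(n)}\lra\Big(\frac c{\kappa_p}\Big)^{2/p}.$$
\item For $1<p<\infty$, the $p^{\text{th}}$ variation of $f$ on $[0,1]$ exists and is finite if and only if $2^n|\alpha_n|^p$ converges to a finite limit.
\end{enumerate}
\end{corollary}

Let us call a gauge $\Phi$ \emph{exact} for $f$ if $\<f\>^\Phi_t=t$ for all $t\in[0,1]$. The next corollary starts from $f$ and decides whether such a gauge exists.

\begin{corollary}\label{exact cor}
Let $f$ be as in \eqref{takagi} with $s_n\to\infty$.
\begin{enumerate}[{\rm(a)}]
\item For $p\in[1,\infty)$, the function $f$ has an exact gauge of index $p$ if and only if $s_{n+1}/s_n\to2^{1-1/p}$. For $p>1$, this is equivalent to $|\alpha_{n+1}/\alpha_n|\to2^{-1/p}$. Any two such gauges are asymptotically equivalent at zero.
\item The function $f$ has an exact gauge of index $\infty$ if and only if $|\alpha_n|/M_n\to1$ and $2^n(1-|\alpha_n|/M_n)\sim w_n$ for some positive nondecreasing sequence $\{w_n\}$.
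\end{enumerate}
\end{corollary}

\begin{example}
For $p\in[1,\infty)$, the coefficients $\alpha_n=2^{-n/p}e^{\sqrt n}$ do not satisfy \eqref{HSZ cond} for any $q$ and $g$. Nevertheless, $f$ has an exact gauge of index $p$ by Corollary~\ref{exact cor}. By contrast, take $1<p<\infty$ and $\alpha_n=2^{-n/p}(2+(-1)^n)$. The $p^{\text{th}}$ variation sums of $f$ then stay between two positive constants by \eqref{khintchine}, but $f$ has no exact gauge of any index.
\end{example}

\begin{example}\label{log example}
Let $\varrho>1$, $h>0$, and $\alpha_n=(n+h)^{-\varrho}$. Since $M_n$ decays more slowly than every power of $2^{-n}$, the function $f$ is not H\"older continuous of any order. Consider a gauge of index $\infty$ that is given near zero by
$$\Phi(x)=x^{-1/\varrho}\,2^{-x^{-1/\varrho}}.$$
Differentiating $x2^{-x^{-1/\varrho}}$ shows that $\frac1x\int_0^x\Phi(y)\,dy\sim\frac{\varrho}{\log2}2^{-x^{-1/\varrho}}$ as $x\da0$. Moreover, $\sum_{k\ge1}k2^{-k}=2$ gives $M_n=(n+h)^{-\varrho}(1+2\varrho/n+O(n^{-2}))$, so that $M_n^{-1/\varrho}=n+h-2+o(1)$. Theorem~\ref{main} thus yields
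$$\<f\>_t^\Phi=\frac{2^{2-h}\varrho}{\log2}\cdot t.$$
The value depends on $h$, although $s_n^2\sim4^nn^{-2\varrho}/3$ for every $h$. So at $q=1$, a condition of the form \eqref{HSZ cond} does not determine the variation.
\end{example}

We now drop the assumption that $\Phi$ has an index. By a \emph{Young function}, we mean a convex gauge with $\Phi(x)/x\to0$ as $x\da0$.

\begin{theorem}\label{young thm}
Let $\Phi$ be a Young function.
\begin{enumerate}[{\rm(a)}]
\item If $f$ is as in \eqref{takagi} and $V_{n,t}$ has a finite limit for some $t\in(0,1]$, then the $\Phi$-variation of $f$ exists on $[0,1]$ and is linear.
\item $\Phi$ is exact for some function of the form \eqref{takagi} if and only if
\begin{equation}\label{summable}
\sum_{n=1}^\infty\Phi^{-1}(2^{-n})<\infty.
\end{equation}
In that case, the coefficients can be chosen so that $\Phi$ is exact for every choice of the signs $\sigma_m$.
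\end{enumerate}
\end{theorem}

For instance, a Young function that equals $\exp(-x^{-a})$ near zero, where $a>0$, occurs in the Takagi class precisely when $a<1$. For Young functions without an index, we do not give an explicit criterion in terms of the coefficients. The following proposition shows that \eqref{crit finite} cannot serve as one, whatever constant is used in place of $\kappa_p$.

\begin{proposition}\label{no index}
There are a Young function $\Phi$ with $x^4\le\Phi(x)\le x^2$ on $[0,1]$ and a function $f$ in the Takagi class such that $\Phi$ is exact for $f$, but $2^n\Phi(2^{-n}s_n)$ does not converge.
\end{proposition}

\section{Proofs}\label{proofs section}

We use the notation of Section~\ref{limit section} with $\beta_m:=2^m|\alpha_m|$, and we put $\delta_n:=2^{-n}s_n$. Note that
\begin{equation}\label{Mn}
\delta_n\le M_n,\qquad|\alpha_n|=2M_{n+1}-M_n,\qquad\sum_{n=1}^\infty M_n=\sum_{m=0}^\infty|\alpha_m|<\infty.
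\end{equation}
In particular, $M_n\to0$. A \emph{dyadic interval of generation $j$} is an interval $[k2^{-j},(k+1)2^{-j}]\subseteq[0,1]$. If $I$ is a finite union of dyadic intervals and $n$ is large, let $V_n(I)$ be the sum of $\Phi(|f(b)-f(a)|)$ over the intervals $[a,b]\subseteq I$ of generation $n$. For $t\in(0,1)$, dyadic rationals $0<t'\le t<t''\le1$, and large $n$, we have
\begin{equation}\label{sandwich}
V_n([0,t'])\le V_{n,t}\le V_n([0,t'']).
\end{equation}
Also, $V_{n,1}=V_n([0,1])$. All gauges considered below tend to zero at zero, so that $V_{n,0}\to0$.

The first lemma is a localized form of the representation used in \cite{MishuraSchied2,SchiedZhang,HSZ2}.

\begin{lemma}\label{rep}
Let $I$ be a dyadic interval of generation $j$. There are signs $y_0,\dots,y_{j-1}$ such that, for every $n\ge j$, the increments of $f$ over the $2^{n-j}$ subintervals of $I$ of generation $n$ are the numbers
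$$2^{-n}\sum_{m=0}^{n-1}y_m\beta_m,\qquad(y_j,\dots,y_{n-1})\in\{-1,+1\}^{n-j},$$
counted with multiplicity. Consequently, with $z_I:=\sum_{m<j}y_m\beta_m$ and $Z_n^I:=z_I+\sum_{m=1}^{n-j}\beta_{n-m}Y_m$,
\begin{equation}\label{rep eq}
V_n(I)=|I|\,2^n\,\bE\big[\Phi(2^{-n}|Z_n^I|)\big].
\end{equation}
\end{lemma}

\begin{proof}
The terms of \eqref{takagi} with $m\ge n$ vanish at the points $k2^{-n}$. On any dyadic interval of generation $m$, the $m^{\text{th}}$ term has slope $\beta_m$ on one half and $-\beta_m$ on the other. The claim follows by halving $I$ repeatedly.
\end{proof}

Now suppose that $\Phi$ has a finite index $p$. We use two standard facts, applied to $x\mapsto\Phi(1/x)$. By the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, $\Phi(wx)/\Phi(x)\to w^p$ as $x\da0$, locally uniformly in $w\in(0,\infty)$. By the Potter bounds \cite[Theorem 1.5.6]{BGT}, there is $x_0>0$ such that
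\begin{equation}\label{potter}
\frac{\Phi(wx)}{\Phi(x)}\le2\max\{w^{p-1/2},w^{p+1/2}\}\qquad\text{for $x,wx\in(0,x_0]$.}
\end{equation}
For positive null sequences $\{x_n\},\{x_n'\}$ and $a\in(0,\infty)$, it follows that
\begin{equation}\label{inversion}
\frac{\Phi(x_n')}{\Phi(x_n)}\lra a^p\qquad\Longleftrightarrow\qquad\frac{x_n'}{x_n}\lra a.
\end{equation}
Indeed, if the left-hand side holds, then \eqref{potter} keeps $x_n'/x_n$ away from $0$ and $\infty$, and so uniform convergence applies.

\begin{lemma}\label{asymptotics}
If $\Phi$ has index $p<\infty$ and $s_n\to\infty$, then for every $t\in(0,1]$,
$$V_{n,t}\sim t\,2^n\Phi(\delta_n)\,\bE\big[|Z_n/s_n|^p\big]\sim t\,2^n\Phi\big(2^{-n}\|Z_n\|_p\big).$$
\end{lemma}

\begin{proof}
Fix a dyadic interval $I$ of generation $j$, and let $W_n:=|Z_n^I|/s_n$. We have $\|Z_n^I-Z_n\|_\infty\le2\sum_{m<j}\beta_m=o(s_n)$. So \eqref{khintchine} shows that $\bE[W_n^{p+1}]$ is bounded and that $\bE[W_n^p]\sim\bE[|Z_n/s_n|^p]\in[A_p^p,B_p^p]$. Moreover, $\delta_nW_n\le M_n\to0$. For $K>1$, we use uniform convergence on $\{1/K\le W_n\le K\}$ and \eqref{potter} on the complement. This gives
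$$\bE\bigg[\Big|\frac{\Phi(\delta_nW_n)}{\Phi(\delta_n)}-W_n^p\Big|\bigg]\le o(1)+3K^{-1/2}\big(1+\bE[W_n^{p+1}]\big).$$
As $K$ is arbitrary, the left-hand side tends to zero. Hence $V_n(I)\sim|I|2^n\Phi(\delta_n)\bE[|Z_n/s_n|^p]$ by \eqref{rep eq}. Summing over intervals and using \eqref{sandwich} proves the first relation. The second follows from \eqref{khintchine} and uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p<\infty$]
By Lemma~\ref{asymptotics}, (i) and (ii) are equivalent for every $c\in[0,\infty]$. For $c\in\{0,\infty\}$, their equivalence with (iii) follows from the same lemma and \eqref{khintchine}.

Let $c\in(0,\infty)$. If (i) holds, then $2^n\Phi(2^{-n}\|Z_n\|_p)\to c$. Comparing consecutive terms and using \eqref{inversion}, we get
$$\frac{\|Z_{n+1}\|_p}{\|Z_n\|_p}\lra2\cdot2^{-1/p}=2^q.$$
If (iii) holds, the same argument gives $s_{n+1}/s_n\to2^q$. In either case, Theorem~\ref{limit thm} applies and yields $\bE[|Z_n/s_n|^p]\to\kappa_p$. Lemma~\ref{asymptotics} then states that $V_{n,t}\sim t\kappa_p2^n\Phi(\delta_n)$. Thus (i) and (iii) are equivalent.

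Finally, let $p>1$. If (iv) holds, then \eqref{inversion} gives $\beta_{n+1}/\beta_n\to2^q$. By Theorem~\ref{limit thm}, each of (iii) and (iv) therefore implies $s_{n+1}/s_n\to2^q$, and in turn
$$|\alpha_n|=2^{-n}\sqrt{s_{n+1}^2-s_n^2}\sim\sqrt{2^{2q}-1}\,\delta_n.$$
Then $\Phi(|\alpha_n|)\sim(2^{2q}-1)^{p/2}\Phi(\delta_n)$, so that the sequences in (iii) and (iv) are asymptotically equivalent.
\end{proof}

We turn to a gauge $\Phi$ of index $\infty$. Put $\bar\Phi(x):=\frac1x\int_0^x\Phi(y)\,dy$ and, for large $n$,
$$\gamma_n:=\inf\{x>0:\Phi(x)\ge2^{-n}\}.$$
The sequence $\gamma_n$ is positive and nonincreasing, and it tends to zero. For $\lambda<1$ we have $2^n\Phi(\sqrt\lambda\gamma_n)<1$, and for $\lambda>1$ we have $2^n\Phi(\sqrt\lambda\gamma_n)\ge1$. Rapid variation thus gives
\begin{equation}\label{rapid}
2^n\Phi(\lambda\gamma_n)\lra\begin{cases}0&\text{if $\lambda<1$,}\\ \infty&\text{if $\lambda>1$.}\end{cases}
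\end{equation}
In particular, $\gamma_{n+1}/\gamma_n\to1$. The proof for $p=\infty$ relies on two lemmas.

\begin{lemma}\label{max lemma}
For $p=\infty$, each of the conditions {\rm(i)} and {\rm(iii)} in Theorem~\ref{main} implies $M_n\sim\gamma_n$, and hence $|\alpha_n|\sim\gamma_n$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{Mn}. Under (iii), the first one follows from \eqref{rapid} and the inequalities $(1-\lambda)\Phi(\lambda x)\le\bar\Phi(x)\le\Phi(x)$, valid for $\lambda\in(0,1)$.

Assume (i). Since $V_{n,t}\le2^n\Phi(M_n)$, we get $\liminf_nM_n/\gamma_n\ge1$ from \eqref{rapid}. For the upper bound, fix $K\in\bN$ and an interval $I=[0,2^{-j}]\subseteq[0,t]$. For $n\ge j+K$, consider those sign patterns in Lemma~\ref{rep} for which $y_{n-K},\dots,y_{n-1}$ all agree with the sign of $\sum_{m<n-K}y_m\beta_m$, where zero counts as positive. There are $2^{n-j-K}$ of them, and each gives an increment of modulus at least $M_n-2^{-K}M_{n-K}$. Thus
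$$V_{n,t}\ge2^{n-j-K}\Phi\big(M_n-2^{-K}M_{n-K}\big),$$
and \eqref{rapid} yields
\begin{equation}\label{limsup}
\limsup_{n\ua\infty}\frac{M_n-2^{-K}M_{n-K}}{\gamma_n}\le1.
\end{equation}
For $K=1$, this shows that $M_n/\gamma_n\le2+\frac34M_{n-1}/\gamma_{n-1}$ for large $n$. Hence $L:=\limsup_nM_n/\gamma_n$ is finite. Now \eqref{limsup} gives $L\le1+2^{-K}L$ for every $K$, and so $L\le1$.
\end{proof}

\begin{lemma}\label{riemann lemma}
Suppose that $\Phi$ has index $\infty$ and that $M_n\sim\gamma_n$. Let $I$ be a dyadic interval and $\eps\in(0,1/2)$. Then, for all large $n$,
\begin{equation}\label{riemann}
\frac{2^n\bar\Phi(M_n)}{1+\eps}-2\eps\le\frac{V_n(I)}{|I|}\le\frac{2^n\bar\Phi(M_n)}{1-\eps}+2\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the generation of $I$, and let $l=l_n$ be the integer with $\eps/2<2^l\Phi(M_n)\le\eps$. Then $l_n\to\infty$, and \eqref{rapid} shows that $\gamma_{l_n}\sim M_n$. If $l\ge n$, then $V_n(I)/|I|$ and $2^n\bar\Phi(M_n)$ both lie in $[0,\eps]$, and \eqref{riemann} holds. So we may assume $j\le l<n$.

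For $l\le m\le n$, we have $\gamma_n\le\gamma_m\le\gamma_l$, and both bounds are asymptotically equivalent to $M_n$. Since $|\alpha_m|\sim M_m\sim\gamma_m$, it follows for large $n$ that
$$1-\eps\le\frac{|\alpha_m|}{M_n}\le1+\eps\quad\text{for $l\le m<n$}\qquad\text{and}\qquad M_l\le(1+\eps)M_n.$$
Consider an increment $x=2^{-n}\sum_{m<n}y_m\beta_m$ as in Lemma~\ref{rep}, and put
$$i:=\sum_{m=l}^{n-1}2^{m-l}\,\frac{1-y_m}2\in\{0,\dots,2^{n-l}-1\},\qquad h:=2^{l+1-n}M_n.$$
In the sum $M_n-x=\sum_{m<n}2^{m-n}|\alpha_m|(1-y_m)$, the terms with $m<l$ contribute at most $2^{l+1-n}M_l\le(1+\eps)h$. Therefore
$$(1-\eps)ih\le M_n-x\le(1+\eps)(i+1)h.$$
Each value of $i$ occurs for exactly $2^{l-j}$ of the increments. The function $G(z):=\Phi((M_n-z)^+)$ is nonincreasing, satisfies $G(M_n-x)=\Phi(x^+)$, and vanishes for $z\ge M_n$. As $(1-\eps)2^{n-l}h\ge M_n$, summing over all increments in $I$ gives
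$$2^{l-j}\sum_{i=1}^\infty G\big((1+\eps)ih\big)\le\sum_x\Phi(x^+)\le2^{l-j}\sum_{i=0}^\infty G\big((1-\eps)ih\big).$$
For $a>0$, both $\sum_{i\ge0}G(ia)$ and $\sum_{i\ge1}G(ia)$ differ from $\frac1a\int_0^\infty G(z)\,dz=M_n\bar\Phi(M_n)/a$ by at most $G(0)\le2^{-l}\eps$. Hence
$$\frac{2^{n-1}\bar\Phi(M_n)}{1+\eps}-\eps\le2^j\sum_x\Phi(x^+)\le\frac{2^{n-1}\bar\Phi(M_n)}{1-\eps}+\eps.$$
Replacing every $y_m$ with $-y_m$ gives the same bounds for $2^j\sum_x\Phi(x^-)$. Adding the two estimates proves \eqref{riemann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=\infty$]
Assume (i) or (iii). By Lemmas~\ref{max lemma} and~\ref{riemann lemma} together with \eqref{sandwich}, we have
$$V_{n,t}=(t+o(1))\,2^n\bar\Phi(M_n)+o(1)\qquad\text{for every $t\in(0,1]$.}$$
Thus (i) implies (iii), and (iii) implies (ii). Clearly, (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse cor}]
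(a) Regular variation of $g$ implies that $\Phi_q$ has index $p$ and that $\log g(n)=O(\log n)$. Hence $x_n:=2^{-n/p}\sqrt{g(n)}$ satisfies $-p\log_2x_n\sim n$, and the uniform convergence theorem for $g$ gives $2^n\Phi_q(x_n)\to1$. By \eqref{inversion}, condition \eqref{crit finite} is therefore equivalent to $\delta_n/x_n\to(c/\kappa_p)^{1/p}$. It remains to note that $\delta_n/x_n=s_n/(2^{qn}\sqrt{g(n)})$.

(b) For positive limits, this is the equivalence of (i) and (iv) in Theorem~\ref{main}. By the same theorem, the $p^{\text{th}}$ variation vanishes if and only if $s_n=o(2^{qn})$. Since $q>0$, this is equivalent to $\beta_n=o(2^{qn})$, that is, to $2^n|\alpha_n|^p\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact cor}]
(a) Necessity was shown in the proof of Theorem~\ref{main}, and the reformulation for $p>1$ is part of Theorem~\ref{limit thm}. Conversely, suppose that $\delta_{n+1}/\delta_n\to2^{-1/p}$. Then $\delta_n$ is eventually strictly decreasing. For large $n$, put $\Phi(\delta_n):=2^{-n}/\kappa_p$, and let $\log\Phi$ be an affine function of $\log x$ on $[\delta_{n+1},\delta_n]$. The slopes of these affine functions tend to $p$. So $\Phi$ has index $p$, and it is exact by Theorem~\ref{main}. By \eqref{crit finite} and uniform convergence, every exact gauge of index $p$ satisfies $\Phi(x)\sim(x/\delta_n)^p2^{-n}/\kappa_p$, uniformly in $x\in[\delta_{n+1},\delta_n]$. This proves the last assertion.

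(b) By \eqref{Mn}, we have $d_n:=M_n-M_{n+1}=(M_n-|\alpha_n|)/2$. Write $\Psi(x):=\int_0^x\Phi(y)\,dy$. If $\Phi$ is exact and has index $\infty$, then $|\alpha_n|\sim M_n\sim M_{n+1}$ by Lemma~\ref{max lemma}, and $\Psi(M_n)\sim2^{-n}M_n$ by \eqref{crit infinite}. Hence $\Psi(M_n)-\Psi(M_{n+1})\sim2^{-n-1}M_n$, so that $d_n>0$ for large $n$. As $\Psi$ is convex, the sequence $w_n:=d_n/(\Psi(M_n)-\Psi(M_{n+1}))$ is eventually positive and nondecreasing. It satisfies $w_n\sim2^n(1-|\alpha_n|/M_n)$.

Conversely, the stated conditions imply that $M_n$ is eventually strictly decreasing and that $M_{n+1}\sim M_n$. Take a nondecreasing gauge with $\Phi=1/w_n$ on $(M_{n+1},M_n]$ for all large $n$. Then
$$\Psi(M_n)=\sum_{k\ge n}\frac{d_k}{w_k}\sim\sum_{k\ge n}2^{-k-1}M_k\sim2^{-n}M_n,$$
which is \eqref{crit infinite} with $c=1$. It remains to check the index. Fix $\lambda\in(0,1)$ and $K\in\bN$. For large $n$ and $x\in(M_{n+1},M_n]$, we have $\sqrt\lambda x\le M_{n+K}$, and so
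$$(\sqrt\lambda-\lambda)\frac{\Phi(\lambda x)}{\Phi(x)}\le\frac{\Psi(\sqrt\lambda x)}{\Psi(x)}\le\frac{\Psi(M_{n+K})}{\Psi(M_{n+1})}\lra2^{1-K}.$$
Since $K$ is arbitrary, $\Phi$ has index $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{young thm}]
(a) We may assume $f\ne0$. By convexity, $\Phi$ is Lipschitz on $[0,M_n]$ with constant $\Phi(2M_n)/M_n$, which tends to zero. For dyadic intervals $I$ and $I'$ of the same generation, \eqref{rep eq} thus gives
$$|V_n(I)-V_n(I')|\le|I|\,|z_I-z_{I'}|\,\frac{\Phi(2M_n)}{M_n}\lra0.$$
Hence $V_n(I)=|I|V_{n,1}+o(1)$. By \eqref{sandwich}, $V_{n,t}=(t+o(1))V_{n,1}+o(1)$ for every $t\in(0,1]$, and the claim follows.

(b) If $\Phi$ is exact for $f$, then $1/2\le V_{n,1}\le2^n\Phi(M_n)$ for large $n$. So $\Phi^{-1}(2^{-n-1})\le M_n$, and \eqref{summable} follows from \eqref{Mn}.

Conversely, assume \eqref{summable}. We choose $\beta_0,\beta_1,\dots$ recursively so that $v_n:=2^n\bE[\Phi(2^{-n}|S_n|)]$ equals $1$ for all $n\ge1$. Note that $v_0=0$. Suppose that $\beta_0,\dots,\beta_{n-1}$ have been chosen with $v_n\le1$, and consider the continuous function
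$$F(b):=2^{n+1}\bE\big[\Phi\big(2^{-n-1}|S_n+bY_{n+1}|\big)\big],\qquad b\ge0.$$
Convexity gives $F(0)\le v_n\le1$, and Jensen's inequality gives $F(b)\ge2^{n+1}\Phi(2^{-n-1}b)$. Hence there is $\beta_n\ge0$ with $F(\beta_n)=1$, and it satisfies $\alpha_n:=2^{-n}\beta_n\le2\Phi^{-1}(2^{-n-1})$. These coefficients are summable. For every choice of signs, \eqref{rep eq} shows that $V_{n,1}=v_n=1$ for $n\ge1$. By (a), $\Phi$ is exact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no index}]
For $0<x\le1$, let
$$r(x):=3+\sin\log\log(e/x)\qquad\text{and}\qquad\Phi(x):=\exp\Big(-\int_x^1\frac{r(y)}y\,dy\Big).$$
Then $x^4\le\Phi(x)\le x^2$. Since $|xr'(x)|\le1$, we have $x^2\Phi''=(r(r-1)+xr')\Phi>0$. So $\Phi$ extends to a Young function, and it satisfies \eqref{summable}. Theorem~\ref{young thm} provides a function $f$ in the Takagi class for which $\Phi$ is exact.

For $x,wx\in(0,1]$, the ratio $\Phi(wx)/\Phi(x)$ lies between $w^2$ and $w^4$. Moreover, $\Phi(wx)/\Phi(x)-w^{r(x)}\to0$ as $x\da0$, locally uniformly in $w$. The argument for Lemma~\ref{asymptotics}, with $I=[0,1]$, therefore gives
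\begin{equation}\label{variable}
2^n\Phi(\delta_n)\,\bE\big[|Z_n/s_n|^{r(\delta_n)}\big]\lra1.
\end{equation}
By \eqref{khintchine}, $2^n\Phi(\delta_n)$ stays away from $0$ and $\infty$, and hence so does $\delta_{n-1}/\delta_n$. Thus $\log\log(e/\delta_n)$ tends to infinity in steps that tend to zero, and both $2$ and $4$ are limit points of $r(\delta_n)$.

Suppose that $2^n\Phi(\delta_n)$ converges. Along a subsequence with $r(\delta_n)\to2$, the expectation in \eqref{variable} tends to $1$, so the limit is $1$. Along a subsequence with $r(\delta_n)\to4$, we then get $\bE[(Z_n/s_n)^4]\to1$. Along the same subsequence, $\Phi(\delta_{n-1})/\Phi(\delta_n)\to2$ gives $\delta_{n-1}/\delta_n\to2^{1/4}$, that is, $s_{n-1}^2/s_n^2\to2^{-3/2}$. But then
$$\bE\big[(Z_n/s_n)^4\big]\ge1+\frac{4\beta_{n-1}^2s_{n-1}^2}{s_n^4}\lra1+4\cdot2^{-3/2}(1-2^{-3/2})>1,$$
which is a contradiction.
\end{proof}

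\begin{thebibliography}{99}

\bibitem{Allaart}
Pieter~C. Allaart.
\newblock On a flexible class of continuous functions with uniform local structure.
\newblock {\em J. Math. Soc. Japan}, 61(1):237--262, 2009.

\bibitem{BarczyKern}
M\'aty\'as Barczy and Peter Kern.
\newblock On variation functions of lacunary series.
\newblock arXiv:2609.22498, 2026.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular variation}.
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem{ContPerkowski}
Rama Cont and Nicolas Perkowski.
\newblock Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 6:161--186, 2019.

\bibitem{DasEsser}
Purba Das and C\'eline Esser.
\newblock Generalized $p$-th variation and wavelets.
\newblock arXiv:2612.01560, 2026.

\bibitem{DasKim}
Purba Das and Donghan Kim.
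\newblock On isomorphism of the space of continuous functions with finite $p$-th variation along a partition sequence.
\newblock Preprint version, 2024.

\bibitem{DasKimLim}
Purba Das, Donghan Kim, and Fang~Rui Lim.
\newblock Banach spaces of continuous paths with finite $p$-th variation.
\newblock arXiv:2604.05941, 2026.

\bibitem{Foellmer}
Hans F\"ollmer.
\newblock Calcul d'It\^o sans probabilit\'es.
\newblock In {\em S\'eminaire de Probabilit\'es XV}, volume 850 of {\em Lecture Notes in Math.}, pages 143--150. Springer, Berlin, 1981.

\bibitem{Gantert}
Nina Gantert.
\newblock Self-similarity of Brownian motion and a large deviation principle for random fields on a binary tree.
\newblock {\em Probab. Theory Related Fields}, 98(1):7--20, 1994.

\bibitem{HanSchied}
Xiyue Han and Alexander Schied.
\newblock The roughness exponent and its model-free estimation.
\newblock arXiv:2111.10301, 2021.

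\bibitem{HSZ1}
Xiyue Han, Alexander Schied, and Zhenyuan Zhang.
\newblock A probabilistic approach to the $\Phi$-variation of classical fractal functions with critical roughness.
\newblock {\em Statist. Probab. Lett.}, 168:108920, 2021.

\bibitem{HSZ2}
Xiyue Han, Alexander Schied, and Zhenyuan Zhang.
\newblock A limit theorem for Bernoulli convolutions and the $\Phi$-variation of functions in the Takagi class.
\newblock arXiv:2102.02745, version of December 2021.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, Cambridge, second edition, 1952.

\bibitem{HataYamaguti}
Masayoshi Hata and Masaya Yamaguti.
\newblock The Takagi function and its generalization.
\newblock {\em Japan J. Appl. Math.}, 1(1):183--199, 1984.

\bibitem{MarcusRosen}
Michael~B. Marcus and Jay Rosen.
\newblock $\Phi$-variation of the local times of symmetric L\'evy processes and stationary Gaussian processes.
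\newblock In {\em Seminar on Stochastic Processes, 1992}, volume~33 of {\em Progr. Probab.}, pages 209--220. Birkh\"auser, Boston, 1993.

\bibitem{MishuraSchied}
Yuliya Mishura and Alexander Schied.
\newblock Constructing functions with prescribed pathwise quadratic variation.
\newblock {\em J. Math. Anal. Appl.}, 442(1):117--137, 2016.

\bibitem{MishuraSchied2}
Yuliya Mishura and Alexander Schied.
\newblock On (signed) Takagi--Landsberg functions: $p$th variation, maximum, and modulus of continuity.
\newblock {\em J. Math. Anal. Appl.}, 473(1):258--272, 2019.

\bibitem{SchiedZhang}
Alexander Schied and Zhenyuan Zhang.
\newblock On the $p$th variation of a class of fractal functions.
\newblock {\em Proc. Amer. Math. Soc.}, 148(12):5399--5412, 2020.

\end{thebibliography}

\end{document}
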